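\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\mathfrak{k}}
\numberwithin{equation}{section}

\begin{document}

\title{On the flexibility of compact biconservative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $h$-principle for biconservative submanifolds: every immersion of a compact manifold $M^m$, $m\geq2$, in a Riemannian manifold of dimension $n\geq 3m+1$ is a $C^1$ limit of smooth non-$CMC$ biconservative embeddings. For orientable surfaces and $3$-manifolds in $\R^n$, $\mathbb{S}^n$ or $\mathbb{H}^n$ this holds for $n\geq 2m+1$, which is the whole range where the equation is underdetermined. Moreover, every compact Riemannian manifold is isometric to a biconservative submanifold of a Euclidean space, and $\R^4$ contains compact embedded non-$CMC$ biconservative surfaces of every genus.
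\end{abstract}

\maketitle

\section{Introduction}

\textit{Biconservative submanifolds} first appeared as an intermediate step in the classification of \textit{biharmonic submanifolds}, and they now have a large literature of their own (see the survey \cite{C24}). Most of it is concerned with rigidity and classification. The aim of this paper is to show that in higher codimension the situation is the opposite one.

A map $\varphi:(M^m,g)\to(N^n,h)$ is \textit{biharmonic} if it is critical for the \textit{bienergy}
$$
E_2(\varphi)=\frac12\int_M|\tau|^2\,v_g,\qquad \tau=\trace_g\nabla d\varphi,
$$
that is, if its \textit{bitension field}
$$
\tau_2=\trace_g(\nabla^\varphi)^2\tau-\trace_gR^N(d\varphi,\tau)d\varphi
$$
vanishes. G.Y. Jiang \cite{J87} attached to $E_2$ a symmetric tensor field $S_2$, the \textit{stress-bienergy tensor}, which satisfies $\Div S_2=-\langle\tau_2,d\varphi\rangle$ (see also \cite{LMO08}). An isometric immersion is \textit{biconservative} if $\Div S_2=0$. This is a system of $m$ equations of third order for $n-m$ unknown functions, so it is underdetermined exactly when $n\geq2m+1$.

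Hypersurfaces of constant mean curvature ($CMC$) in space forms are biconservative, and the other solutions in codimension one are very special. In $3$-dimensional space forms they were found locally in \cite{CMOP14,HV95}, and their metrics were characterized in \cite{FNO16}. S. Nistor and C. Oniciuc \cite{NO17} determined the complete embedded ones in $\R^3$, and proved that round spheres are the only compact embedded biconservative surfaces there. They treated immersed surfaces in $3$-dimensional space forms in \cite{NO19}. Compact non-$CMC$ examples exist in $\mathbb{S}^3$, but none is embedded \cite{MP20}. For recent results on hypersurfaces of higher dimension we refer to \cite{BSV26,MORS26}.

In higher codimension, the known results rely on additional hypotheses. For instance, biconservative surfaces in $4$-dimensional space forms have been described when they are $CMC$ \cite{MOR16}, when the normalized mean curvature vector field is parallel \cite{NOTY22,NR26}, and when they are Weingarten with flat normal bundle \cite{AMOS25}. To our knowledge, the only general existence theorem concerns $m=1$. Biconservative curves are the curves of constant curvature, and M. Ghomi \cite{G07} proved that they are $C^1$ dense among the curves of $\R^n$, $n\geq3$.

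Our main result (Theorem \ref{th:main}) extends this density to all dimensions and all ambient spaces. \textit{If $M^m$ is compact, $m\geq2$ and $n\geq3m+1$, then every immersion $M^m\to N^n$ is a $C^1$ limit of smooth non-$CMC$ biconservative embeddings. If the normal bundle is trivial and $M$ is parallelizable or is an orientable surface, then $n\geq2m+1$ suffices.} In particular, the conclusion holds for all compact orientable surfaces in $\R^5$ and all compact orientable $3$-manifolds in $\R^7$. We also show that the biconservative equation places no restriction on the metric of a compact submanifold of large codimension (Theorem \ref{th:isometric}), and that the rigidity found in \cite{NO17} already fails in $\R^4$, in every genus (Theorem \ref{th:R4}).

The tools come from the theory of isometric embeddings. We use the spirals and corrugations of Nash and Kuiper \cite{K55,N54}, with the profile of \cite{CDS12}, K\"all\'en's iteration on the amplitudes \cite{K78}, and an inverse of the divergence in the manner of \cite{DS13}. Smooth flexibility in low codimension was recently obtained for isometric immersions of surfaces in \cite{O26}, and we claim no priority for the general idea of an oscillatory iteration which converges in $C^\infty$. The proof of Theorem \ref{th:isometric} follows Nash's scheme \cite{N56}; a related problem of prescribed curvature is studied in \cite[3.1.5]{G86}.

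Section 2 collects the algebraic and elliptic facts that we need. In Section 3 we construct the surfaces in $\R^4$, and in Section 4 the isometric embeddings. In Section 5 we show how to pass from approximate to exact solutions, and in Section 6 we produce the approximate solutions and prove the main theorem.

\vspace{0.2cm}
\noindent{\bf Convention.} Manifolds, maps and tensor fields are $C^\infty$. The manifold $M$ is compact, connected and without boundary. A submanifold is $CMC$ if $|H|$ is constant. For a $1$-form $\xi$ we write $\xi^2=\xi\otimes\xi$.

\section{Preliminaries}

For a metric $g$ and a symmetric $2$-tensor $A$ we put
$$
\Theta_g(A)=A-\tfrac14(\trace_gA)\,g,\qquad P_gA=\Div_g\Theta_g(A),
$$
and we regard $P_gA$ as a vector field. Note that $P_gg=0$. Let $\varphi$ be an immersion with induced metric $g$ and second fundamental form $B$. Then $\tau=\trace B=mH$, the tensor $A_\tau=\langle\tau,B\rangle$ has trace $|\tau|^2$, and $S_2=2\Theta_g(A_\tau)$ (see \cite{LMO08}). Thus $\varphi$ is biconservative if and only if
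\begin{equation}\label{eq:bicons}
P_gA_\tau=0.
\end{equation}

The following result is our point of departure.

\begin{theorem}[\cite{NO17}]\label{th:NO}
A compact biconservative surface embedded in $\R^3$ is a round sphere.
\end{theorem}

In Section 4 we will use the Nash--Moser theorem in the following form.

\begin{theorem}[{\cite[2.3.2]{G86}, \cite[III.1.1]{H82}}]\label{th:NM}
Let $\Phi$ be a nonlinear differential operator between vector bundles over $M$, and let $\mathcal U$ be the set of sections whose jet of some fixed order lies in a given open set. Assume that, for $X\in\mathcal U$, the linearization of $\Phi$ at $X$ has a right inverse which is a linear differential operator whose coefficients are smooth functions of a finite jet of $X$. Then $\Phi|_{\mathcal U}$ is open for the $C^\infty$ topologies.
\end{theorem}

We continue with some linear algebra. Let $(V,g)$ and $E$ be Euclidean spaces, $\dim V=m$, and identify $V$ with $V^*$. We call $m(m+1)/2$ covectors $\xi_j$ a \textit{positive basis} if the $\xi_j^2$ form a basis of $S^2V^*$ in which $g$ has positive coordinates. This is an open condition. Positive bases exist: take any basis consisting of squares, and apply a linear map which sends its sum to $g$.

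For $b\in S^2V^*\otimes E$ we set
$$
A(b)=\langle\trace b,b\rangle,\qquad S(b)=\Theta_g(A(b)),\qquad \tilde b=2b+(\trace b)\,g.
$$
If $\xi\in V^*$ and $z\in E$, then
\begin{equation}\label{eq:rankone}
S(b+z\xi^2)=S(b)+\ell_\xi z+|z|^2|\xi|^2\,\Theta_g(\xi^2),
\end{equation}
where $\ell_\xi z=|\xi|^2\langle z,b\rangle+\langle z,\trace b\rangle\left(\xi^2-\frac12|\xi|^2g\right)$. In particular,
\begin{equation}\label{eq:symbol}
(\ell_\xi z)(\xi,\cdot)=\tfrac12|\xi|^2\langle z,\tilde b(\xi,\cdot)\rangle.
\end{equation}
We say that $\xi$ is \textit{admissible for $b$} if $\tilde b(\xi,\cdot):V\to E$ is injective, and that $b$ is \textit{admissible} if such a $\xi$ exists. In this case the admissible covectors are the complement of a proper algebraic subset, so they are dense.

\begin{lemma}\label{lem:diagonal}
Let $w_j$ be non-zero covectors such that $K=\sum w_j^2$ is positive definite, and let $\nu_j\in E$ be orthonormal. Then $b=\sum|w_j|^{-1}w_j^2\,\nu_j$ is admissible and $A(b)=K$.
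\end{lemma}

\begin{proof}
Since $\trace b=\sum|w_j|\nu_j$, we have $A(b)=K$. Put $\xi_j=w_j/|w_j|$; we may assume that $\xi_1,\dots,\xi_m$ are independent. Minimizing $\frac12|\sum x_j\xi_j|^2-\sum\log x_j$ over $x_1,\dots,x_m>0$, we find $\xi=\sum_{j\leq m}x_j\xi_j$ with $\langle\xi,\xi_j\rangle=1/x_j$ for $j\leq m$. Suppose that $\tilde b(\xi,\eta)=0$. The component along $\nu_j$ gives $2\langle\xi_j,\eta\rangle=-x_j\langle\xi,\eta\rangle$ for $j\leq m$. Multiplying by $x_j$ and summing, we get $\langle\xi,\eta\rangle=0$, and then $\eta=0$.
\end{proof}

Next we invert $P_g$. Its formal adjoint is $P_g^*Z=-\frac12\Theta_g(\mathcal L_Zg)$, which has injective symbol. Indeed, $\Theta_g$ is invertible for $m\neq4$, while for $m=4$ its kernel consists of the multiples of $g$ and contains no non-zero tensor of rank at most two. So $\kk_g=\ker P_g^*$ is finite dimensional. It consists of the Killing fields, or of the conformal Killing fields if $m=4$.

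We fix a metric $g_0$ on $M$ and write $\kk_0=\kk_{g_0}$. The symbols $\nabla$, $\Div$ and the $C^k$ norms $\|\cdot\|_k$ refer to $g_0$.

\begin{lemma}\label{lem:elliptic}
There is a $C^1$ neighborhood $\mathcal G$ of $g_0$ with the following properties. For $g\in\mathcal G$ and any vector field $W$, there are unique $\kappa\in\kk_0$ and $Z$, orthogonal to $\kk_0$ in $L^2(g)$, such that
$$
P_gP_g^*Z=W+\kappa .
$$
If we put $R_gW=P_g^*Z$, then:
\begin{itemize}
\item[(i)] $P_gR_gW=W$ modulo $\kk_0$, and $\ker R_g=\kk_0$;
\item[(ii)] if $W=\Div T+V$ and $2\leq q<\infty$, then
$$
\|R_gW\|_{L^q}+\|Z\|_0+\|\kappa\|_0\leq C_q(\|T\|_0+\|V\|_0),
$$
with $C_q$ independent of $g$;
\item[(iii)] if $\dim\kk_g\geq\dim\kk_0$ and $P_gA\in\kk_0$, then $P_gA=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\kappa_i)$ be a basis of $\kk_0$. By ellipticity, for $g=g_0$ we have
\begin{equation}\label{eq:korn}
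\|Z\|_{H^1}\leq C\Big(\|P_g^*Z\|_{L^2}+\sum|(Z,\kappa_i)_{L^2(g)}|\Big).
\end{equation}
The coefficients of $P_g^*$ involve only the $1$-jet of $g$, so \eqref{eq:korn} holds uniformly on a $C^1$ neighborhood of $g_0$. The Lax--Milgram theorem, applied on the orthogonal complement of $\kk_0$, gives $Z$ and $\kappa$ with $\|Z\|_{H^1}+\|\kappa\|_0\leq C\|W\|_{H^{-1}}$, and (i) follows.

The system for $Z$ is strongly elliptic and in divergence form. Its leading coefficients are uniformly Lipschitz, and the others are uniformly bounded. The $W^{1,q}$ estimates for such systems (see \cite[Chapter 7]{GM12}) and the Sobolev embedding give (ii).

Finally, by \eqref{eq:korn}, the $L^2(g)$ product defines an injective map $\kk_g\to\kk_0^*$, which is bijective if $\dim\kk_g\geq\dim\kk_0$. As $P_gA$ is orthogonal to $\kk_g$, we obtain (iii).
\end{proof}

We write $R_0=R_{g_0}$. Since $g_0$ is fixed and smooth, the $W^{2,q}$ estimates also give $\|R_0W\|_0\leq C\|W\|_0$.

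\begin{lemma}\label{lem:K}
Let $m\geq2$. There is a positive definite tensor field $K$ with $P_{g_0}K=0$ and non-constant trace.

If $M$ is an orientable surface, one can choose $K$ together with a compact annulus $\mathcal A\subset M$, a $g_0$-orthonormal coframe $(\xi,\xi')$ on $\mathcal A$ and $1$-forms $w_1,w_2,w_3$ on $M$, so that:
\begin{itemize}
\item[(i)] $K(\xi,\xi')\neq0$ on $\mathcal A$, and $\trace K$ is not constant on $M\setminus\mathcal A$;
\item[(ii)] $K=w_1^2+w_2^2+w_3^2$, and $w_3$ is a multiple of $\xi$ supported in the interior of $\mathcal A$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m=4$, we take $K=fg_0$ with any positive non-constant $f$. Let $m\neq4$, and let $\Psi\neq0$ have compact support in the unit ball of $\R^m$. Define $K_\Psi$, for the Euclidean metric $I$, by
$$
\Theta_I(K_\Psi)=\nabla^2\Psi-(\trace\nabla^2\Psi)I.
$$
Then $P_IK_\Psi=0$, and $\trace K_\Psi$ is a non-zero multiple of $\trace\nabla^2\Psi$, so it is not constant. In normal coordinates around a point of $M$, put $K'=(K_\Psi)_{ij}(x/\varepsilon)\,dx^idx^j$. We have $\|P_{g_0}K'\|_0=O(\varepsilon)$. Hence $K''=K'-R_0P_{g_0}K'$ is $O(\varepsilon)$-close to $K'$, and $P_{g_0}K''=0$ by Lemma \ref{lem:elliptic}. We take $K=K''+cg_0$, with $\varepsilon$ small and $c$ large.

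Now let $M$ be an oriented surface of genus $\mathsf g$, and put $z=(x^1+\ii x^2)/\varepsilon$ and $\mathcal A=\{1/4\leq|z|\leq1/2\}$. On $\mathcal A$ we choose $\Psi=\re z^{2\mathsf g}$ if $\mathsf g\geq1$, and $\Psi=\log|z|$ if $\mathsf g=0$. There $K_\Psi$ is a non-zero real multiple of $\re(\omega^2)$, where $\omega=z^{\mathsf g-1}dz$. Let $\xi$ be the normalization of $\re\omega+\im\omega$. This form bisects the eigendirections of $K_\Psi$, so (i) holds for small $\varepsilon$.

Write $K=\alpha^2+\beta^2$ on $\mathcal A$, where $(\alpha,\beta)$ is positively oriented and $\alpha$ is a positive multiple of $\xi$. Let $s:\mathcal A\to[0,\pi]$ be equal to $0$ near the inner circle and to $\pi$ near the outer one, and put
$$
w_1+\ii w_2=(z/|z|)^{1-\mathsf g}(\cos s\,\alpha+\ii\beta),\qquad w_3=\sin s\,\alpha .
$$
Then $K=\sum w_j^2$ on $\mathcal A$. As an oriented coframe, $\alpha+\ii\beta$ is homotopic to $\omega$. So $w_1+\ii w_2$ is homotopic to $dz$ near the inner circle, and $w_1-\ii w_2$ is homotopic to $z^{2\mathsf g-2}dz$ near the outer circle. Since $T^*M$ has degree $2\mathsf g-2$, the pair $(w_1,w_2)$ extends over both components of $M\setminus\mathcal A$ with $w_1^2+w_2^2=K$.
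\end{proof}

\section{Compact biconservative surfaces in $\R^4$}

Theorem \ref{th:NO} and the intrinsic characterization in \cite{FNO16} suggest three questions in higher codimension.

\vspace{0.2cm}
\noindent\textbf{Question 1.} \textit{Must a compact biconservative surface embedded in $\R^4$ be $CMC$? Is this true at least when it is $CMC$ on a non-empty open subset?}

\vspace{0.2cm}
\noindent\textbf{Question 2.} \textit{Which compact Riemannian manifolds are isometric to biconservative submanifolds of Euclidean spaces?}

\vspace{0.2cm}
\noindent\textbf{Question 3.} \textit{Which compact manifolds can be embedded in a given Riemannian manifold as biconservative submanifolds, and in what positions?}
\vspace{0.2cm}

The second part of Question 1 is the analogue of \cite[Conjecture 1]{NO17}. Both parts have a negative answer. The reason is that the fourth dimension allows a smooth transition from a sphere to a Delaunay surface with a different mean curvature.

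\begin{theorem}\label{th:R4}
For every $\mathsf g\geq0$ there is a compact orientable non-$CMC$ biconservative surface of genus $\mathsf g$ embedded in $\R^4$, which contains an open part of a round sphere.
\end{theorem}

\begin{proof}
Consider a rotational surface $(r(s)e^{\ii\theta},\zeta(s))$ in $\C^2$, with
$$
r'=\cos\alpha,\qquad \zeta'=e^{\ii\beta}\sin\alpha,\qquad 0<\alpha<\pi .
$$
The fields $n_1=(-e^{\ii\theta}\sin\alpha,e^{\ii\beta}\cos\alpha)$ and $n_2=(0,\ii e^{\ii\beta})$ form a normal frame. In the orthonormal frame given by the meridians and the parallels,
$$
B_{11}=\alpha'n_1+\beta'\sin\alpha\;n_2,\qquad B_{12}=0,\qquad B_{22}=kn_1,\qquad k=\frac{\sin\alpha}{r}.
$$
Write $B_{11}+\frac13B_{22}=\varrho(\cos\vartheta\,n_1+\sin\vartheta\,n_2)$. Then $k'=\frac{r'}r(\varrho\cos\vartheta-\frac43k)$, and the diagonal tensor $S=\Theta_g(A_\tau)$ satisfies
$$
S_{11}=\tfrac34\varrho^2-\tfrac13k^2,\qquad S_{11}-S_{22}=\varrho^2-\tfrac23\varrho k\cos\vartheta-\tfrac89k^2 .
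$$
Equation \eqref{eq:bicons} reads $S_{11}'+\frac{r'}r(S_{11}-S_{22})=0$. Therefore, for an \textit{arbitrary} function $\vartheta(s)$, each solution of
\begin{equation}\label{eq:ode}
\begin{aligned}
r'&=\cos\alpha, & \alpha'&=\varrho\cos\vartheta-\tfrac13k,\\
\beta'&=\frac{\varrho\sin\vartheta}{\sin\alpha},\qquad & \varrho'&=\frac{2\cos\alpha}{3r}\left(\tfrac43k\cos\vartheta-\varrho\right)
\end{aligned}
\end{equation}
gives a biconservative surface. Where $\vartheta\equiv\pi$, the functions $\beta$, $f=\alpha'+k=\frac23k-\varrho$ and $r\sin\alpha-\frac12fr^2$ are constant.

We start with the unit sphere, given by $\vartheta=\beta=0$, $\varrho=4/3$, $\alpha=s$, $r=\sin s$, $\zeta=-\cos s$, and we follow it up to $s_0=5\pi/6$. Then we let $\vartheta$ increase smoothly from $0$ to $\pi$ on $[s_0,s_0+\varepsilon]$, and keep $\vartheta=\pi$ afterwards.

In the limiting case $\varepsilon=0$ we have $f=-2/3$ and $3r\sin\alpha=1-r^2$ for $s>s_0$. As long as $\alpha\geq\pi/2$, this gives $3/10<r\leq1/2$ and $-4<\alpha'<-2/3$. So $\alpha$ reaches $\pi/2$ at some $s_1$, and
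$$
\re\zeta(s_1)>\frac{\sqrt3}2+\frac14\int_{\pi/2}^{5\pi/6}\sin\alpha\,d\alpha=\frac{5\sqrt3}8>1 .
$$
By continuous dependence, for small $\varepsilon>0$ there is again a first $s_1>s_0+\varepsilon$ with $\alpha(s_1)=\pi/2$. Moreover $L=\re\zeta(s_1)>1$, and on $[s_0,s_1]$ we have $0<r\leq1/2$ and $\re\zeta'>0$.

We continue the profile by $r(s_1+s)=r(s_1-s)$ and $\zeta(s_1+s)=2\zeta(s_1)-\zeta(s_1-s)$. It is smooth at $s_1$, since for $\vartheta=\pi$ the system \eqref{eq:ode} is invariant under the reversal of $s$ combined with $\alpha\mapsto\pi-\alpha$. We obtain a biconservative neck which joins the unit sphere to its translate by $(0,2\zeta(s_1))$, a cap of angular radius $\pi/6$ being removed from each sphere.

Let $(e_i)$ be the standard basis of $\R^4$, and put $d_i=2Le_i+2\im\zeta(s_1)\,e_4$ for $i=1,2$. Translate $\mathbb S^2\subset\R^3\times\{0\}$ by the vectors $jd_1+j'd_2$, where $0\leq j\leq\mathsf g$ and $0\leq j'\leq1$. Join any two spheres which differ by $d_i$ with a neck whose $\zeta$-plane is spanned by $e_i,e_4$. The removed caps are disjoint, so we get a smooth compact biconservative surface.

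Its projection to $\R^3$ is an embedding. Indeed, each sphere with its half necks projects into the cube of side $2L$ with the same center, and meets the boundary of this cube only along the circles $s=s_1$. Inside the cube, the half neck in the direction $\pm e_i$ is a radial graph contained in $\{\pm x_i\geq\sqrt3/2\}$, at distance at most $1/2$ from the axis. Thus the surface is embedded and orientable, and it has genus $\mathsf g$. Finally, $|\tau|=2$ on the spheres, while $|\tau|$ is close to $2/3$ at $s=s_1$.
\end{proof}

\section{Isometric biconservative embeddings in $\R^n$}

The answer to Question 2 is that all compact Riemannian manifolds occur. In fact, the metric and the tensor $A_\tau$ can be prescribed together.

\begin{theorem}\label{th:isometric}
There is an integer $n=n(m)$ with the following property. For any compact Riemannian manifold $(M^m,g)$, any symmetric $2$-tensor field $T$ and any sufficiently large constant $c$, there is an isometric embedding of $(M,g)$ in $\R^n$ with $A_\tau=T+cg$.

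In particular, $(M,g)$ has a $CMC$ biconservative isometric embedding in $\R^n$ and, if $m\geq2$, also a non-$CMC$ one.
\end{theorem}

\begin{proof}
In this proof $\nabla$ and the traces refer to $g$. For a map $X$ from $M$ to a Euclidean space we put
$$
\Phi(X)=\left(\langle dX,dX\rangle,\ \langle\trace\nabla^2X,\nabla^2X\rangle\right).
$$
We have to solve $\Phi(X)=(g,T+cg)$. Note that $\Phi(X_1\oplus X_2)=\Phi(X_1)+\Phi(X_2)$.

Let $\mathcal U$ be the set of maps whose distinct partial derivatives of orders $1$ to $4$ are independent at each point. For $X\in\mathcal U$, the symmetric tensors $\pi_k=\langle Y,\operatorname{Sym}\nabla^kX\rangle$, $1\leq k\leq4$, can be prescribed arbitrarily, and they determine algebraically a unique variation $Y$ in the span of these derivatives. By the Leibniz rule and the Ricci identities,
$$
D\Phi(X)Y=\left(2\operatorname{Sym}\nabla\pi_1-2\pi_2,\ 2\trace\pi_4+\Lambda(\pi_1,\pi_2,\pi_3)\right),
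$$
where $\Lambda$ is a linear differential operator depending only on $g$. The map $\trace:S^4T^*M\to S^2T^*M$ is onto. Taking $\pi_1=0$, $\pi_3=0$ and solving for $\pi_2$ and then for $\pi_4$, we obtain a right inverse as in Theorem \ref{th:NM}. So $\Phi$ is open on $\mathcal U$.

There is an isometric embedding $X_1\in\mathcal U$ in a dimension depending only on $m$. To get one, compose an embedding $M\to\R^{2m+1}$ with all the monomials of degree at most $4$, rescale the result so that it is strictly short, and add an isometric embedding of the remaining metric \cite{N56}. Write $\Phi(X_1)=(g,A_1)$.

Near each point there are functions whose differentials form a positive basis. Any open cover of $M$ has a finite refinement consisting of $m+1$ families of disjoint open sets. So $M$ is covered by $m+1$ open sets, not necessarily connected, each carrying such functions. For large $c$, the tensor $c^{-1}(T+cg-A_1)$ is close to $g$. A partition of unity by squares then gives
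$$
T+cg-A_1=\sum_{j=1}^da_j^2|d\phi_j|^2d\phi_j^2,\qquad d=\tfrac12m(m+1)^2,
$$
where $a_j$ is smooth and compactly supported in the domain of $\phi_j$.

Put $X_2=\lambda^{-2}(a_je^{\ii\lambda\phi_j})_{j\leq d}:M\to\C^d$. The exponentials cancel in $\Phi(X_2)$, which is therefore a polynomial in $1/\lambda$ with constant term $(0,T+cg-A_1)$. Hence $(g,T+cg)-\Phi(X_2)$ tends to $\Phi(X_1)$ in $C^\infty$ as $\lambda\to\infty$. For large $\lambda$ it equals $\Phi(X_1')$ for an embedding $X_1'$ close to $X_1$, and $X_1'\oplus X_2$ is the required map.

The last assertion follows from \eqref{eq:bicons}, taking $T=0$ or the tensor $T=K$ of Lemma \ref{lem:K}.
\end{proof}

\section{From approximate to exact biconservative submanifolds}

We now turn to Question 3, where the codimension is too small for the linearization to be inverted algebraically. Throughout this section $n\geq2m+1$, and $\varphi_0:M^m\to N^n$ is a fixed embedding with induced metric $g_0$ and normal bundle $E$. For a section $v$ of $E$ we denote by $\nabla^2v$ its symmetrized second covariant derivative. For $0<t\leq1$ we put
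$$
\varphi_{t,v}=\exp(v/t),\qquad Jv=(t,p,b)=\left(t,\ t^{-2}(v,\nabla v),\ \nabla^2v\right).
$$
Functions of $(t,p,b)$ are always allowed to depend on the base point.

The $1$-jet of $v/t$ is $tp$. So, if $|p|$ is smaller than a fixed constant, $\varphi=\varphi_{t,v}$ is an immersion whose metric $g$ is a smooth function of $tp$. Put $\Gamma=\nabla^g-\nabla$. The Hessian of the map $\varphi:(M,g_0)\to N$ has the form
$$
B+d\varphi(\Gamma)=t^{-1}D(tp)\,b+C(tp),
$$
where $D$ is the derivative of $\exp$ along the fibres of $E$ and $C$ is smooth. For $tp=0$, both $D$ and $C$ take normal values. Hence, if we decompose $D(tp)z=z^\perp+t\,d\varphi(z^\top)$ into its normal and tangent parts, $z^\top$ is smooth in $(t,p)$ up to $t=0$ and vanishes for $p=0$.

Let $\mathsf S=t^2\Theta_g(A_\tau)$, with both indices raised by $g$. It follows that $\Gamma$ and $\mathsf S$ are smooth functions of $(t,p,b)$, up to $t=0$, and that
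\begin{equation}\label{eq:limit}
\Gamma(t,0,b)=0,\qquad \mathsf S(0,0,b)=S(b).
\end{equation}
The equation to be solved is $F(v)=0$, where
\begin{equation}\label{eq:F}
F(v)=t^2P_gA_\tau=\Div\mathsf S+\Gamma\cdot\mathsf S,\qquad (\Gamma\cdot\mathsf S)^j=\Gamma^i_{ik}\mathsf S^{kj}+\Gamma^j_{ik}\mathsf S^{ik}.
\end{equation}

Replacing $b$ by $b+z\xi^2$ adds $z^\top\xi^2$ to $\Gamma$ and $z^\perp\xi^2$ to $tB$. By \eqref{eq:rankone}, it adds
\begin{equation}\label{eq:increment}
\mathsf l_\xi z+|z^\perp|^2|\xi|_g^2\,\Theta_g(\xi^2)
\end{equation}
to $\mathsf S$, where $\mathsf l_\xi$ is linear. We define $\sigma_\xi:E\to TM$ by $\sigma_\xi z=(\mathsf l_\xi z)(\xi,\cdot)$. By \eqref{eq:symbol}, at a point $(0,0,b)$ the map $\sigma_\xi$ is onto exactly when $\xi$ is admissible for $b$. We also note that
\begin{equation}\label{eq:cancel}
(z^\top\xi^2)\cdot\mathsf l_\xi z=\xi(z^\top)\,\sigma_\xi z+\xi(\sigma_\xi z)\,z^\top,
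\end{equation}
which vanishes for $z\in\ker\sigma_\xi$.

A family $f_t$ of sections, defined for small $t>0$, will be called \textit{tame} if there is an $s$ such that $\|f_t\|_k\leq C_kt^{-s(k+1)}$ for all $k$. The next theorem is the main analytic ingredient of the paper.

\begin{theorem}\label{th:exact}
Let $v_t$ be a tame family of sections of $E$ such that, as $t\to0$,
\begin{itemize}
\item[(a)] $\|v_t\|_1=O(t^3)$ and $\|v_t\|_2=O(1)$;
\item[(b)] every limit of a sequence $\nabla^2v_{t_i}(x_i)$ with $t_i\to0$ is admissible;
\item[(c)] $F(v_t)=\Div T_t+V_t$, with $\|T_t\|_0+\|V_t\|_0=O(t)$.
\end{itemize}
Then, for small $t$, there is a smooth section $\hat v_t$ with $F(\hat v_t)\in\kk_0$, and $\|J\hat v_t-Jv_t\|_0\to0$ as $t\to0$.
\end{theorem}

\begin{proof}
\textit{Step 1: the phases.} Let $\mathcal K$ be the compact set of the points $(0,0,b)$, where $b$ is a limit as in (b). We claim that there are a compact neighborhood $\mathcal J$ of $\mathcal K$ and finitely many functions $\phi_j$ on $M$, cut-off functions $\chi_j(t,p,b)$, linear forms $c_j$ on $S^2T^*M$ and vectors $\nu_j(t,p,b)\in E$, the last two defined and smooth near $\supp\chi_j$, such that:
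\begin{itemize}
\item[(P1)] $\sum\chi_j^2c_j(e)\,d\phi_j^2=e$ on $\mathcal J$ for every $e\in S^2T^*M$, and $c_j(g)>0$ on $\supp\chi_j$;
\item[(P2)] on $\supp\chi_j$, the map $\sigma_{d\phi_j}$ is onto, $\sigma_{d\phi_j}\nu_j=0$ and $|\nu_j^\perp|^2|d\phi_j|_g^2=2$;
\item[(P3)] on $\supp\chi_i\cap\supp\chi_j$, $i<j$, the maps $\sigma_{d\phi_i\pm d\phi_j}$ are onto.
\end{itemize}
Indeed, at each point of $\mathcal K$ we can choose a positive basis consisting of admissible covectors. We write them as differentials of functions, and let the $c_j$ be the corresponding coordinates. Near that point the maps $\sigma_{d\phi_j}$ are onto, and their kernels form bundles of rank $n-2m\geq1$, so the $\nu_j$ exist locally. A finite partition of unity by squares gives (P1) and (P2). We then multiply $\phi_j$ by $\Lambda^j$, for a large constant $\Lambda$, and rescale $c_j$ and $\nu_j$. The surjectivity of $\sigma_\xi$ is an open condition which depends only on the line of $\xi$, so (P3) follows.

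By \eqref{eq:limit}, after shrinking $\mathcal J$ we have $g\in\mathcal G$ whenever $Jv$ takes values in $\mathcal J$. By (a) and (b), the distance from the values of $Jv_t$ to $\mathcal K$ tends uniformly to zero.

\vspace{0.2cm}
\textit{Step 2: orders of magnitude.} We will use a small parameter $\delta$ and frequencies $\mu\geq t^{-2}$ bounded by a fixed power of $1/\delta$. We write $f=O_\mu(\alpha)$ if
$$
\|f\|_k\leq C_{k,\theta}\,\alpha\,\mu^k\delta^{-\theta}\qquad\text{for all }k\geq0\text{ and }\theta>0,
$$
with constants independent of $t,\delta,\mu$ and of the section $v$ under consideration. Orders multiply under products, and a derivative costs a factor $\mu$. Composition with a fixed smooth map, on a fixed compact set, preserves the class $O_\mu(1)$ and the order of a small difference of two members of this class. We need three more rules.

(R1) \textit{If $f=O_\mu(\alpha\delta^{-c})$ for a fixed $c$, and $\|f\|_{L^q}\leq C_{q,\theta}\,\alpha\delta^{-\theta}$ for all $q<\infty$ and $\theta>0$, then $f=O_\mu(\alpha)$.} This follows from the interpolation inequality
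$$
\|f\|_k\leq C\|f\|_{L^q}^{1-\omega}\|f\|_l^\omega,\qquad \omega=\frac{k+m/q}{l+m/q},
$$
by taking $l$ and $q$ large.

(R2) \textit{If $g\in\mathcal G$, $g=O_\mu(1)$ and $T,V=O_\mu(\alpha)$, then $R_g(\Div T+V)=O_\mu(\alpha)$.} To see this, let $Z$ be as in Lemma \ref{lem:elliptic}. On balls of radius $\delta^\theta/\mu$, rescaled to unit size, the coefficients of $P_gP_g^*$ are bounded in every $C^k$. Interior estimates and the bounds for $\|Z\|_0$ and $\|\kappa\|_0$ give $Z=O_\mu(\alpha)$, so $P_g^*Z=O_\mu(\alpha\mu)$. Now we apply (R1) and Lemma \ref{lem:elliptic}(ii).

For the last rule, fix linear smoothing operators $I_\mu$ on the sections of $E$, with the usual estimates
$$
\|I_\mu v\|_{k+2}\leq\bar c_k\,\mu^k\|v\|_2,\qquad \|v-I_\mu v\|_k\leq\bar c_{k,l}\,\mu^{-l}\|v\|_{k+l}.
$$

(R3) \textit{Let $Jv=O_\mu(1)$ take values near $\mathcal J$, and let $v'=I_{\mu\delta^{-\varepsilon}}v$ with $\varepsilon>0$ fixed. Then $Jv'-Jv$ and $R_0F(v')-R_0F(v)$ are $O_\mu(\delta^2)$.} This follows from the second smoothing estimate with $l$ large, together with \eqref{eq:F} and (R2).

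\vspace{0.2cm}
Let $C_*$ be an upper bound for $\|v\|_2$ over all $v$ such that $Jv$ stays within distance $1$ of $\mathcal J$. By tameness and (a), there is an $s\geq5$ such that, with $\delta=t^{1/2}$ and $\mu=\delta^{1-s}$, we have $Jv_t=O_\mu(1)$. We fix this $s$, and call $v$ a \textit{$(\delta,\mu)$-solution} if
$$
t^{-2}\leq\mu\leq\delta^{-s},\qquad \|v\|_{k+2}\leq\bar c_kC_*\mu^k\ \text{ for all }k,\qquad \|R_0F(v)\|_0\leq\delta .
$$
For the above values of $\delta$ and $\mu$, (R2) gives $R_0F(v_t)=O_\mu(1)$. Then (c), Lemma \ref{lem:elliptic}(ii) and (R1) improve this to $O_\mu(\delta^2)$. By (R3), for small $t$ the section $v^{(1)}=I_{\mu_1}v_t$ is a $(\delta_1,\mu_1)$-solution, where $\delta_1=t^{1/2}$ and $\mu_1=\delta_1^{-s}$. Moreover, $\|Jv^{(1)}-Jv_t\|_0\leq\delta_1$.

\vspace{0.2cm}
\textit{Step 3: one stage of the iteration.} We prove the following statement.

\textit{For each $\varepsilon\in(0,1/10]$ there is $\delta(\varepsilon)>0$ with this property. If $\delta\leq\delta(\varepsilon)$ and $v$ is a $(\delta,\mu)$-solution such that $Jv$ takes values in $\mathcal J$, then there is a $(\delta^{4/3},\mu\delta^{-2\varepsilon})$-solution $v'$ with $\|Jv'-Jv\|_0\leq\delta^{1/3}$.}

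In this step the constants may depend on $\varepsilon$. We put
$$
\lambda=\mu\delta^{-\varepsilon},\qquad \rho=\delta^{9/10},
$$
and we fix an integer $l\geq(s+3)/\varepsilon$, so that $\lambda\delta^{l\varepsilon}\leq\delta^2$. Since $\mu\geq t^{-2}$, we have $Jv=O_\mu(1)$. By (R2) and (R1), $R_0F(v)=O_\mu(\delta)$. As $F(v)=P_{g_0}R_0F(v)$ modulo $\kk_0$, another application of (R2) gives
\begin{equation}\label{eq:error}
R_gF(v)=O_\mu(\delta),
\end{equation}
where $g$ is the metric of $\varphi_{t,v}$.

Write $\dot Jw=J(v+w)-Jv$, which is linear in $w$. Taylor's formula for $\mathsf S$ and $\Gamma\cdot\mathsf S$ gives
\begin{equation}\label{eq:taylor}
F(v+w)=F(v)+Lw+Q(w,w)+\Div T_3+V_3,
\end{equation}
where
$$
Lw=\Div T_1(\dot Jw)+V_1(\dot Jw),\qquad Q(w,w')=\Div T_2(\dot Jw,\dot Jw')+V_2(\dot Jw,\dot Jw').
$$
The linear maps $T_1,V_1$ and the symmetric bilinear maps $T_2,V_2$ have coefficients $O_\mu(1)$. If $\dot Jw=O_\lambda(\rho^{1/2})$, then $T_3,V_3=O_\lambda(\rho^{3/2})$. We extend $L$ and $Q$ complex linearly.

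Let $\psi$ be one of the phases $\phi_j$, $2\phi_j$ or $\phi_i\pm\phi_j$ with $i<j$. Let $\Sigma_\psi\subset M$ be the closed set where $Jv$ lies in the supports of the corresponding cut-off functions. For a section $z$ of $E\otimes\C$ we put $[z]_\psi=-\lambda^{-2}e^{\ii\lambda\psi}z$. Since $t^{-2}/\lambda\leq\mu/\lambda=\delta^\varepsilon$, we have
\begin{equation}\label{eq:wave}
\dot J[z]_\psi=e^{\ii\lambda\psi}\left((0,0,z\,d\psi^2)+\mathcal M_\psi z\right),\qquad
L[z]_\psi=\ii\lambda e^{\ii\lambda\psi}\left(\sigma_{d\psi}z+\mathcal N_\psi z\right),
\end{equation}
where $\mathcal M_\psi,\mathcal N_\psi$ are linear differential operators which map $O_\mu(\alpha)$ to $O_\mu(\alpha\delta^\varepsilon)$.

By (P2) and (P3), there is a fixed smooth function $\sigma_\psi^+$ of $Jv$ which is a right inverse of $\sigma_{d\psi}$ on $\Sigma_\psi$. The differential operator $W_\psi=\sum_{i=0}^l(-\sigma_\psi^+\mathcal N_\psi)^i$ does not enlarge supports. If $z=O_\mu(1)$ is supported in $\Sigma_\psi$, the sum telescopes and we get
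\begin{equation}\label{eq:wkb}
L[W_\psi z]_\psi=\ii\lambda e^{\ii\lambda\psi}\sigma_{d\psi}z+O_\lambda(\delta^2).
\end{equation}

For a symmetric tensor field $e=O_\mu(\delta^\varepsilon)$, to be chosen below, we define
$$
a_j(e)=\rho^{1/2}\chi_j(Jv)\,c_j(g+e)^{1/2},\qquad
w_1=\sum_j\re\left[W_{\phi_j}\big(a_j(e)\,\nu_j(Jv)\big)\right]_{\phi_j}.
$$
Then $a_j=O_\mu(\rho^{1/2})$ and $\dot Jw_1=O_\lambda(\rho^{1/2})$. By (P2) and \eqref{eq:wkb}, $Lw_1=O_\lambda(\delta^2)$. Sorting the quadratic terms by their phases, we have
$$
Q(w_1,w_1)=Q_0+\sum_\psi\re\left(\ii\lambda e^{\ii\lambda\psi}f_\psi\right).
$$
Here $\psi$ runs over the phases $2\phi_j$ and $\phi_i\pm\phi_j$, the field $f_\psi=O_\mu(\rho)$ is supported in $\Sigma_\psi$, and $Q_0$ comes from the products of each wave with its conjugate.

We compute $Q_0$ from the first formula in \eqref{eq:wave}. By \eqref{eq:increment}, \eqref{eq:cancel}, (P2) and (P1), the leading parts $(0,0,a_j\nu_j\,d\phi_j^2)$ contribute
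$$
P_g\Big(\sum a_j^2\,d\phi_j^2\Big)=\rho P_g(g+e)=\rho P_ge .
$$
Every other term contains a factor $\mathcal M_{\phi_j}$ or $\mathcal N_{\phi_j}$. Hence
$$
Q_0=\rho P_ge+\Div T(a,a)+V(a,a),\qquad a=(a_j(e)),
$$
where $T$ and $V$ are bilinear, do not depend on $e$, and map $O_\mu(\alpha)\times O_\mu(\alpha')$ to $O_\mu(\alpha\alpha'\delta^\varepsilon)$.

We choose $e$ so that $Q_0$ cancels $F(v)$. Consider
$$
\Psi(e)=-\rho^{-1}R_g\big(F(v)+\Div T(a,a)+V(a,a)\big).
$$
By \eqref{eq:error} and (R2), $\Psi(e)=O_\mu(\delta^\varepsilon)$. If $e-e'=O_\mu(\alpha)$, then $a(e)-a(e')=O_\mu(\rho^{1/2}\alpha)$, and so $\Psi(e)-\Psi(e')=O_\mu(\alpha\delta^\varepsilon)$. Thus the $l$-th iterate $e=\Psi^l(0)$ satisfies $e-\Psi(e)=O_\mu(\delta^{l\varepsilon})$. With this choice, modulo $\kk_0$,
$$
F(v)+Q_0=\rho P_g\big(e-\Psi(e)\big)=O_\mu(\delta^2).
$$

By \eqref{eq:wkb}, the oscillating part of $Q(w_1,w_1)$ is cancelled up to $O_\lambda(\delta^2)$ by $Lw_2$, where
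$$
w_2=-\sum_\psi\re\left[W_\psi\sigma_\psi^+f_\psi\right]_\psi,\qquad \dot Jw_2=O_\lambda(\rho).
$$
We insert $w=w_1+w_2$ in \eqref{eq:taylor}. Modulo $\kk_0$ and $O_\lambda(\delta^2)$, what remains is $2Q(w_1,w_2)+Q(w_2,w_2)+\Div T_3+V_3$. By (R2),
$$
R_0F(v+w)=O_\lambda(\rho^{3/2})=O_\lambda(\delta^{27/20}),\qquad \dot Jw=O_\lambda(\delta^{9/20}).
$$
Finally, put $\mu'=\lambda\delta^{-\varepsilon}$ and $v'=I_{\mu'}(v+w)$. We have $27/20>4/3$, $9/20>1/3$ and $\mu'\leq\delta^{-s-1/5}\leq\delta^{-4s/3}$. By (R3) and the first smoothing estimate, $v'$ has the required properties once $\delta$ is small enough.

\vspace{0.2cm}
\textit{Step 4: convergence.} Put $\delta_{i+1}=\delta_i^{4/3}$. For small $t$ we have $\delta_1\leq\delta(1/10)$. Since $\delta_i\to0$, we can choose $\varepsilon_i\in(0,1/10]$ with $\varepsilon_i\to0$ and $\delta_i\leq\delta(\varepsilon_i)$. Step 3 then gives $(\delta_i,\mu_i)$-solutions $v^{(i)}$, with $\mu_{i+1}=\mu_i\delta_i^{-2\varepsilon_i}$. Their jets $Jv^{(i)}$ stay in $\mathcal J$ if $t$ is small, because $\sum\delta_i^{1/3}\to0$ as $t\to0$.

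For fixed $t$, the numbers $|\log\delta_i|$ grow geometrically and $\varepsilon_i\to0$, so $\log\mu_{i+1}=o(|\log\delta_i|)$. Interpolating between $C^2$ and $C^{2k+2}$, we get
$$
\|v^{(i+1)}-v^{(i)}\|_{k+2}\leq C_k\,\delta_i^{1/6}\mu_{i+1}^k,
$$
which is summable for every $k$. Hence $v^{(i)}$ converges in $C^\infty$ to a section $\hat v_t$ with $R_0F(\hat v_t)=0$. This means that $F(\hat v_t)\in\kk_0$.
\end{proof}

\section{Density of compact biconservative submanifolds}

It remains to construct the families $v_t$. We will use freely that tameness is preserved by sums, products, derivatives, multiplication by powers of $t$ and composition with functions having bounded derivatives. It is also preserved by square roots and reciprocals of functions bounded below by a power of $t$.

\begin{lemma}\label{lem:corrugation}
Let $w$ be a $1$-form on $M$, and put $\xi=w/|w|$ where $w\neq0$. Let $c$ be a bounded tame family of real functions, and let $\varepsilon$ be a positive power of $t$. Then there are tame families $u,\gamma:M\to\C$, supported in $\{w\neq0\}$, and $\vartheta:M\to\R$, such that $|\gamma|\leq C|w|$ and, uniformly on $M$,
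$$
\|u\|_1=O(\varepsilon),\qquad \nabla^2u=\gamma\,\xi^2+O(\varepsilon),\qquad c+\gamma=\sqrt{c^2+|w|^2}\;e^{\ii\vartheta}+O(\varepsilon).
$$
\end{lemma}

\begin{proof}
Choose a maximal $\varepsilon^2$-separated set of points $x\in M$, and a tame partition of unity $\sum\omega_x^2=1$ with $\omega_x\geq0$ supported in the ball $B(x,2\varepsilon^2)$. We keep only the points with $|w(x)|\geq\varepsilon$. We divide them into $l$ classes, $l$ independent of $t$, so that the balls $B(x,4\varepsilon^2)$ of each class are disjoint.

Let $a_j$ be the sum of the functions $|w|\omega_x$ over the $j$-th class. Let $\phi_j$ be a tame function which, on each ball $B(x,3\varepsilon^2)$ of this class, is linear in normal coordinates with differential $\xi(x)$ at $x$. Since $|\nabla\xi|\leq C/\varepsilon$ on these balls,
$$
\sum a_j^2=|w|^2+O(\varepsilon^2),\qquad d\phi_j=\xi+O(\varepsilon)\ \text{ on }\supp a_j .
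$$

The Bessel function $J_0(y)=\frac1{2\pi}\int_0^{2\pi}e^{\ii y\cos\theta}d\theta$ has a non-degenerate maximum at $0$ and negative derivative up to and including its first positive zero. So there is a smooth odd function $f$ on $[-\pi/2,\pi/2]$ with $J_0(f(\alpha))=\cos\alpha$. Write $c+\ii\varepsilon=r_0e^{\ii\vartheta_0}$ with $0<\vartheta_0<\pi$, and define inductively
$$
r_j^2=r_{j-1}^2+a_j^2,\qquad \alpha_j=\arctan\frac{a_j}{r_{j-1}},\qquad \vartheta_j=\vartheta_{j-1}+f(\alpha_j)\cos(\lambda_j\phi_j).
$$
The function
$$
Z_j(x,\theta)=e^{\ii\vartheta_{j-1}}\left(r_je^{\ii f(\alpha_j)\cos\theta}-r_{j-1}\right)
$$
has mean value zero in $\theta$ and satisfies $|Z_j|\leq Ca_j$. Let $U_j$ be its second primitive in $\theta$ with mean value zero. It is tame and does not depend on $\lambda_j$. Hence, if $\lambda_j$ is a sufficiently large power of $1/t$, the function $u_j=\lambda_j^{-2}U_j(x,\lambda_j\phi_j)$ satisfies
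$$
\|u_j\|_1=O(\varepsilon),\qquad \nabla^2u_j=Z_j(x,\lambda_j\phi_j)\,\xi^2+O(\varepsilon).
$$
We take $u=\sum u_j$, $\vartheta=\vartheta_l$ and $\gamma=\sum Z_j(x,\lambda_j\phi_j)=r_le^{\ii\vartheta_l}-c-\ii\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:frames}
Let $E$ be a Euclidean vector bundle of rank $r$ over $M^m$. Assume that $r\geq2m+1$, or that $E$ is trivial and $T^*M$ is spanned by $r-1$ global sections. Then, for any positive definite $K$, there are open sets $M=U_0\supset U_1\supset\dots\supset U_d$, pairwise orthogonal unit sections $e_j$ of $E$ defined near $\overline U_j$, $0\leq j\leq d$, and $1$-forms $w_j$ supported in $U_j$, $1\leq j\leq d$, such that $K=\sum w_j^2$.
\end{lemma}

\begin{proof}
It is enough to find forms $w_j$ which span $T^*M$, since an automorphism of $T^*M$ then sends $\sum w_j^2$ to $K$. In the second case there is nothing more to prove.

Let $r\geq2m+1$ and $d=2m$. For generic $1$-forms $\omega_1,\dots,\omega_{2m}$, the compact set $Z_i$ where $\omega_1,\dots,\omega_{m+i-1}$ do not span is a finite union of submanifolds of dimension at most $m-i$. We have $Z_1\supset\dots\supset Z_{m+1}=\emptyset$.

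We choose the sections $e_j$ successively, by transversality. The orthogonal complement of $e_0,\dots,e_{j-1}$ has rank at least $2m+1-j$. For $j\leq m$ this exceeds $m$, so $e_j$ exists on $U_j=M$. For $j=m+i$ it exceeds $m-i$, so $e_j$ exists near the closure of a neighborhood $U_j\subset U_{j-1}$ of $Z_i$.

Put $w_j=\omega_j$ for $j\leq m$. Let $w_{m+i}$ be the product of $\omega_{m+i}$ with a function supported in $U_{m+i}$ and equal to $1$ on $Z_i$. With $Z_0=M$, the forms $w_1,\dots,w_{m+i}$ span at the points of $Z_i\setminus Z_{i+1}$.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{th:main}
Let $\varphi:M^m\to N^n$ be an immersion of a compact manifold in a Riemannian manifold. Assume that one of the following conditions holds:
\begin{itemize}
\item[(i)] $n\geq3m+1$;
\item[(ii)] $n\geq2m+2$, the normal bundle is trivial and $M$ is stably parallelizable;
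\item[(iii)] $n\geq2m+1$, the normal bundle is trivial and $M$ is parallelizable;
\item[(iv)] $n\geq5$, the normal bundle is trivial and $M$ is an orientable surface.
\end{itemize}
Then every $C^1$ neighborhood of $\varphi$ contains a smooth biconservative embedding whose mean curvature vector field is nowhere zero. If $m\geq2$, it can be chosen non-$CMC$.
\end{theorem}

\begin{proof}
Since $n\geq2m+1$, the given neighborhood contains a non-empty $C^1$-open set $\mathcal V$ of smooth embeddings whose normal bundles are isomorphic to that of $\varphi$. We choose $\varphi_0\in\mathcal V$ such that $\dim\kk_{g_0}$ is minimal, and we use the notation of Section 5.

Suppose that $v_t$ satisfies the hypotheses of Theorem \ref{th:exact}. For small $t$, the map $\varphi_{t,\hat v_t}$ belongs to $\mathcal V$, its metric $g$ belongs to $\mathcal G$, and $P_gA_\tau\in\kk_0$. By the choice of $\varphi_0$ we have $\dim\kk_g\geq\dim\kk_0$. So Lemma \ref{lem:elliptic}(iii) shows that $\varphi_{t,\hat v_t}$ is biconservative. Moreover, its tension field satisfies, uniformly on $M$,
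\begin{equation}\label{eq:meancurv}
t|\tau|=|\trace\nabla^2v_t|+o(1).
\end{equation}
To construct $v_t$, let $K$ be given by Lemma \ref{lem:K}, or let $K=g_0$ if $m=1$.

\vspace{0.2cm}
\textit{Cases} (i), (ii) \textit{and} (iii). The cotangent bundle is spanned by $m+1$ sections in case (ii) and by $m$ sections in case (iii). So Lemma \ref{lem:frames} applies to the normal bundle in all three cases.

We put $n_0=e_0$ and proceed by induction on $j=1,\dots,d$. Given the tame unit section $n_{j-1}$, we apply Lemma \ref{lem:corrugation} with $w=w_j$, $c=0$, and with $\varepsilon$ such a high power of $t$ that $\varepsilon\|n_{j-1}\|_2=O(t^3)$. This gives $u_j$ and $\vartheta_j$, and we define on $U_j$
$$
\nu_j=\cos\vartheta_j\,e_j+\sin\vartheta_j\,n_{j-1},\qquad n_j=-\sin\vartheta_j\,e_j+\cos\vartheta_j\,n_{j-1}.
$$
The sections $\nu_1,\dots,\nu_j,n_j$ are orthonormal on $U_j$ and span the same space as $e_0,\dots,e_j$. The family
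\begin{equation}\label{eq:vt}
v_t=\sum_j\big((\re u_j)\,e_j+(\im u_j)\,n_{j-1}\big)
\end{equation}
is tame, and
\begin{equation}\label{eq:model}
\|v_t\|_1=O(t^3),\qquad \nabla^2v_t=\sum_j|w_j|^{-1}w_j^2\,\nu_j+O(t^3),
\end{equation}
where the terms with $w_j=0$ are omitted. Thus (a) holds. Any limit of $\nabla^2v_t$ has the form considered in Lemma \ref{lem:diagonal}, which gives (b).

By the same lemma and \eqref{eq:limit}, we have $\mathsf S=\Theta_{g_0}(K)+O(t)$ and $\Gamma=O(t)$. Since $\Div\Theta_{g_0}(K)=0$, condition (c) follows from \eqref{eq:F}. By \eqref{eq:meancurv}, $t^2|\tau|^2$ converges uniformly to $\trace K$, which is positive, and is not constant if $m\geq2$.

\vspace{0.2cm}
\textit{Case} (iv). In view of (ii), we may assume that $n=5$, so $E$ is trivial of rank three. Let $\mathcal A,\xi,\xi',w_1,w_2,w_3$ be as in Lemma \ref{lem:K}. There is room to carry out the above construction for $w_1$ and $w_2$ only. Denote the resulting family \eqref{eq:vt} by $v_t'$, and put $b=\nabla^2v_t'$ and $\nu=n_2$. By \eqref{eq:model},
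$$
A(b)=K-w_3^2+O(t),\qquad \langle\nu,b\rangle=O(t).
$$
On $\mathcal A$, the vector $\beta=b(\xi,\xi')$ satisfies
\begin{equation}\label{eq:beta}
\langle\trace b,\beta\rangle=K(\xi,\xi')+O(t),
\end{equation}
so $|\beta|$ is bounded away from zero. Let $y$ be the normalization of the vector product $\nu\times\beta$, and put $c=\frac13\langle y,\tilde b(\xi,\xi)\rangle$. Both are tame on $\mathcal A$, and we extend $c$ from a neighborhood of $\supp w_3$ to $M$ by a cut-off. By \eqref{eq:symbol}, $(\ell_\xi y)(\xi,\cdot)=\frac32c\,\xi$, while $\Theta_{g_0}(\xi^2)(\xi,\cdot)=\frac34\xi$. Therefore
\begin{equation}\label{eq:transversal}
\ell_\xi y-2c\,\Theta_{g_0}(\xi^2)=k\,\xi'^2
\end{equation}
near $\supp w_3$, for a bounded tame function $k$.

We apply Lemma \ref{lem:corrugation} to $w_3$ and $c$, with $\varepsilon(\|y\|_2+\|\nu\|_2+\|k\|_2)=O(t^3)$, and we put
$$
v_t=v_t'+(\re u)\,y+(\im u)\,\nu,\qquad z=(\re\gamma)\,y+(\im\gamma)\,\nu .
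$$
Then (a) holds, and $\nabla^2v_t=b_*+O(t)$ with $b_*=b+z\xi^2$.

To check (c), note that $|\gamma|^2=|w_3|^2-2c\re\gamma+O(t)$ and $\ell_\xi\nu=O(t)$. So \eqref{eq:rankone} and \eqref{eq:transversal} give
\begin{align*}
S(b_*)&=\Theta_{g_0}(K)+k(\re\gamma)\,\xi'^2+O(t)\\
&=\Theta_{g_0}(K)+\big((\trace\nabla^2\psi)\,g_0-\nabla^2\psi\big)+O(t),
\end{align*}
where $\psi=k\re u$. The divergence of the middle term is $-\ricci(\grad\psi)=O(t)$, and (c) follows as before.

To check (b), consider a limit of $\nabla^2v_t$ lying over a point $x$. If $w_3(x)=0$, then $|\gamma|\leq C|w_3|$ shows that the limit has the form considered in Lemma \ref{lem:diagonal}. Suppose that $w_3(x)\neq0$. Near $x$, the vector $\tilde b_*(\xi,\xi')=2\beta$ is bounded away from zero and is orthogonal to the plane of $y$ and $\nu$, up to $O(t)$. The projection of $\tilde b_*(\xi,\xi)=\tilde b(\xi,\xi)+3z$ to this plane has length
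$$
3|c+\gamma|+O(t)\geq3|w_3|+O(t).
$$
Hence $\xi$ is admissible for the limit.

Finally, outside $\mathcal A$ the function $t^2|\tau|^2$ converges to $\trace K$, which is positive and not constant there. On $\mathcal A$, equation \eqref{eq:beta} remains true with $\trace b_*$ in place of $\trace b$. So $\tau$ is nowhere zero, by \eqref{eq:meancurv}.
\end{proof}

\begin{corollary}\label{cor:spaceforms}
Let $M^m$ be compact and orientable, with $m=2$ or $m=3$, and let $n\geq2m+1$. Then every immersion of $M$ in $\R^n$, $\mathbb S^n$ or $\mathbb H^n$ is a $C^1$ limit of non-$CMC$ biconservative embeddings.
\end{corollary}

\begin{proof}
Orientable surfaces are stably parallelizable, and orientable $3$-manifolds are parallelizable. The normal bundle is therefore stably trivial. Its rank exceeds $m$, so it is trivial.
\end{proof}

The Euclidean space contains no compact biharmonic submanifold. Theorem \ref{th:main} shows that this fact is not stable under $C^1$-small changes of the metric.

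\begin{corollary}
Under the hypotheses of Theorem \ref{th:main}, there are an embedding arbitrarily $C^1$-close to $\varphi$ and a conformal metric $e^{2\psi}h$ on $N$, with $\psi$ compactly supported and arbitrarily $C^1$-small, for which the embedding is biharmonic and has nowhere vanishing mean curvature.
\end{corollary}

\begin{proof}
For the embedding given by Theorem \ref{th:main}, the field $\tau_2$ is normal and $\tau$ is nowhere zero. So there is a symmetric endomorphism $Q$ of the normal bundle with $mQ\tau=\tau_2$. In a tubular neighborhood we put $\psi(\exp y)=\frac12\chi(|y|/\varepsilon)\langle Qy,y\rangle$, where $\chi$ is a cut-off function equal to $1$ near $0$. Then $\|\psi\|_{C^1}=O(\varepsilon)$. Along $M$, the metric and the connection of $N$ are unchanged, while $\trace R^N(d\varphi,\tau)d\varphi$ increases by $mQ\tau$. The new bitension field is $\tau_2-mQ\tau=0$.
\end{proof}

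\begin{remark}
For curves, the bound $2m+1$ cannot be lowered, since the closed plane curves of constant curvature are circles. For orientable surfaces in $\R^n$, density fails when $n=3$ by Theorem \ref{th:NO}, and holds when $n\geq5$ by Corollary \ref{cor:spaceforms}. For $n=4$ we have proved existence in every genus, but not density. We also do not know whether the bound $3m+1$ in Theorem \ref{th:main}(i) can be replaced by $2m+1$ for all $M$. It is used only in Lemma \ref{lem:frames}.
\end{remark}

\end{document}
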